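\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bS{{\mathbb S}}
\newcommand\cA{{\mathcal A}}
\newcommand\cK{{\mathcal K}}
\newcommand\cT{{\mathcal T}}
\newcommand\Sh{\check{S}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Sym}{Sym}

\title{Faces of the Shilov boundary and rigidity of Hardy-Toeplitz $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

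\begin{abstract}
We give a short proof of Chirvasitu's theorem that a bounded symmetric domain, reducible or not, is determined by the stable isomorphism class of its Hardy-Toeplitz algebra. The primitive ideals of the algebra cut out the faces of the Shilov boundary, and the dimensions of nested faces both locate the irreducible factors and identify them. The same argument reproves his two rigidity theorems on automorphisms and sharpens one of them.
\end{abstract}

\section*{Introduction}

Let $D$ be a bounded symmetric domain with Shilov boundary $\Sh(D)$, and let $\cT(D)$ be the $C^*$-algebra generated by the Toeplitz operators with continuous symbol on the Hardy space $H^2(\Sh(D))$. Upmeier \cite{up83,up84} determined the irreducible representations of $\cT(D)$. Building on that work, Chirvasitu \cite[Theorem 3.9]{chi1} showed that the algebra remembers the domain. Our purpose is to give a simpler proof of his result.

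\begin{theorem}[Theorem \ref{th:main}]
Bounded symmetric domains $D$ and $D'$ are biholomorphic exactly when $\cT(D)$ and $\cT(D')$ are stably isomorphic.
\end{theorem}

The proof in \cite{chi1} first treats irreducible domains. It recovers the rank from a composition series of $\cT(D)$, recovers $\dim D$ by induction on the rank using the stratification of $\partial D$, and separates tube from non-tube domains by a Betti number. A second induction, on the ideals of a tensor product, then handles reducible domains. The sequel \cite{chi2} gives another route to the irreducible case: the homotopy type of $\Sh(D)$ determines an irreducible $D$, by case-by-case computations of homotopy groups and cohomology. As noted there, the boundary alone does not determine a reducible domain.

We use the boundary together with its \emph{faces}, which are the sets of characters annihilating a given primitive ideal. Along a maximal chain of faces, record the successive jumps in dimension. For irreducible $D$ they form the increasing progression
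\[
2b+1,\quad 2b+1+a,\quad\dots,\quad 2b+1+(r-1)a,
\]
where $r$ is the rank and $a,b$ are the characteristic multiplicities, and this progression determines $D$. In a product, jumps from different factors can be taken in either order. So the factors are the largest faces in which the jumps \emph{always} increase. That is the whole argument. It needs no composition series, induction or tube/non-tube distinction, and it treats all domains at once. Like the earlier proofs, it takes as input Upmeier's list of representations, Cartan's classification and basic Jordan theory. No result of \cite{chi1,chi2} is used.

The other two theorems of \cite{chi1} follow quickly. The first concerns products.

\begin{theorem}[Theorem \ref{th:prod} and Corollary \ref{cor:lift}]
Let $D=D_1\times\cdots\times D_s$ with all $D_i$ irreducible. A homeomorphism of $\Sh(D)$ lifts to an automorphism of $\cT(D)$ if and only if, up to a permutation of isomorphic factors, it is a product of homeomorphisms of the $\Sh(D_i)$ that lift to automorphisms of the $\cT(D_i)$.
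\end{theorem}

In \cite[Theorem 3.3]{chi1} the maps on the factors are shown to lift after stabilization, and the exact statement above is obtained for products of balls \cite[Corollary 3.8]{chi1}. The remaining theorem is \cite[Theorem 4.1]{chi1}.

\begin{theorem}[Theorem \ref{th:triv}]
An automorphism of $\cT(D)$, or of its stabilization, that fixes $\Sh(D)$ pointwise fixes the spectrum pointwise.
\end{theorem}

Several ingredients have precedents. The idea of exploiting chains of specializations in the spectrum, and the quotients attached to its points, is from \cite{chi1}. For types $I$ and $II$ our progressions occur in \cite{chi2} as degrees of cohomology generators, and serve there to tell those types apart. Recovering a symmetric space from an incidence structure on its boundary is a theme familiar from Mostow \cite{mos}. Lemmens and Walsh \cite{lw} use tripotents to split Carath\'eodory isometries over irreducible factors, by different methods.

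Section \ref{se:prel} fixes notation and introduces faces. Section \ref{se:toep} proves the main theorem, and Sections \ref{se:prod} and \ref{se:triv} deal with automorphisms. Appendix \ref{se:num} records the standard numerical data.

\section{Preliminaries}\label{se:prel}

\subsection{$C^*$-algebras}

We write $\Prim\cA$ for the primitive ideal space of a $C^*$-algebra $\cA$. Its closed sets are the sets $\{P: P\supseteq I\}$ for ideals $I$, so the closure of a point $P$ is $\{Q:Q\supseteq P\}$. If $\cK$ is the algebra of compact operators on a non-zero Hilbert space, then $P\mapsto P\otimes\cK$ is a homeomorphism $\Prim\cA\to\Prim(\cA\otimes\cK)$ \cite[Chapter 3]{rw}. Hence a \emph{stable isomorphism} $\cA\otimes\cK\cong\cA'\otimes\cK$ induces a homeomorphism $\Prim\cA\cong\Prim\cA'$.

\subsection{Bounded symmetric domains}\label{subse:bsd}

Our reference is \cite[\S\S 1--6]{loos}. We realize $D$ as the open unit ball of a positive Hermitian Jordan triple system $V$. This realization is unique up to linear isomorphism. For a \emph{tripotent} $e=\{eee\}$, put $V_0(e)=\{x:\{eex\}=0\}$. This is again such a triple system, and its unit ball is denoted by $D_e$. We use the following standard facts.

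\begin{itemize}
\item The tripotents are partially ordered by declaring $e\le f$ when $f\in e+V_0(e)$. The map $f\mapsto f-e$ is an order isomorphism from the tripotents $f\ge e$ onto the tripotents of $V_0(e)$.
\item The maximal tripotents form $\Sh(D)$. This is a compact connected manifold, on which the linear automorphisms of $D$ act transitively, and $\Sh(D)=-\Sh(D)$. When $V_0(e)=0$ we take $\Sh(D_e)=\{0\}$.
\item If $D$ has rank $r$, a maximal chain of tripotents has one member of each rank $0,1,\dots,r$.
\item $D$ is a product of irreducible domains. In a product, the tripotents and their order are given coordinatewise.
\end{itemize}

\begin{definition}
The \emph{face} of $\Sh(D)$ attached to a tripotent $e$ is the manifold
\[
F_e:=\{u\in\Sh(D): u\ge e\}=e+\Sh(D_e).
\]
\end{definition}

Thus $F_0=\Sh(D)$, each point $u\in \Sh(D)$ is a face $F_u=\{u\}$, and the faces of a product are the products of faces of the factors.

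\begin{lemma}\label{le:order}
We have $F_f\subseteq F_e$ if and only if $e\le f$. In particular, $F_e$ determines $e$.
\end{lemma}
\begin{proof}
If $e\le f$, use transitivity. Conversely, suppose $F_f\subseteq F_e$ and pick $v\in\Sh(D_f)$. The points $f\pm v$ lie in the affine space $e+V_0(e)$, hence so does their midpoint $f$.
\end{proof}

An irreducible $D$ has a rank $r\ge1$ and characteristic multiplicities $a\ge1$ and $b\ge0$, with the convention $a=2$ when $r=1$. Two classical facts about them are recalled in Appendix \ref{se:num}. First, for $e$ of rank $r-k$,
\begin{equation}\label{eq:dim}
\dim F_e=(2b+1)k+a\binom k2.
\end{equation}
Second, the triple $(r,a,b)$ determines $D$.

\section{Toeplitz algebras and faces}\label{se:toep}

Give $\Sh(D)$ its invariant probability measure, and let $H^2(\Sh(D))$ be the $L^2$-closure of the holomorphic polynomials. The Toeplitz operator $T_\varphi$ is the compression to $H^2(\Sh(D))$ of multiplication by $\varphi\in C(\Sh(D))$, and these operators generate $\cT(D)$. The one result about $\cT(D)$ that we quote is the following.

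\begin{theorem}[{Upmeier \cite{up83}, \cite[\S 3]{up84}}]\label{th:up}
For every tripotent $e$ there is an irreducible representation $\sigma_e$ of $\cT(D)$ on $H^2(\Sh(D_e))$ with
\[
\sigma_e(T_\varphi)=T_{\varphi_e},\qquad \varphi_e(v):=\varphi(e+v).
\]
Every irreducible representation of $\cT(D)$ is unitarily equivalent to some $\sigma_e$.
\end{theorem}

Put $P_e=\ker\sigma_e$. The image of $\sigma_e$ is $\cT(D_e)$, by Tietze's theorem. For $u\in\Sh(D)$, the representation $\sigma_u$ is the character $T_\varphi\mapsto\varphi(u)$.

\begin{proposition}\label{pr:faces}
The map $u\mapsto P_u$ identifies $\Sh(D)$ homeomorphically with the set of closed points of $\Prim\cT(D)$, and the closure of $P_e$ meets this set in $F_e$.

Consequently, a homeomorphism $\Prim\cT(D)\to\Prim\cT(D')$ restricts to a homeomorphism $\Sh(D)\to\Sh(D')$ that induces a bijection on faces.
\end{proposition}
\begin{proof}
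If $u=e+v\in F_e$, then evaluating on generators gives
\begin{equation}\label{eq:comp}
\sigma_u=\sigma_v\circ\sigma_e,
\end{equation}
where $\sigma_v$ is the character of $\cT(D_e)$ at $v$. Hence $P_e\subseteq P_u$. If $u\in\Sh(D)\setminus F_e$, choose $\varphi$ vanishing on $F_e$ but not at $u$. Then $T_\varphi\in P_e\setminus P_u$. So $P_e\subseteq P_u$ exactly when $u\in F_e$.

The ideals $P_u$, $u\in\Sh(D)$, are distinct and maximal, hence closed points. There are no other closed points, since the closure of every $P_e$ contains some $P_u$.

It remains to compare topologies. For each $x\in\cT(D)$ the function $u\mapsto\sigma_u(x)$ is continuous, because this holds for the generators. So $\{u:P_u\supseteq I\}$ is closed in $\Sh(D)$ for every ideal $I$. Every closed set $C\subseteq\Sh(D)$ has this form: take the ideal generated by the $T_\varphi$ with $\varphi|_C=0$.
\end{proof}

\subsection{Reconstructing the domain}

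Write $D=D_1\times\cdots\times D_s$ with all $D_i$ irreducible.

\begin{definition}
A \emph{flag} of a face $F$ is a maximal chain $F^0\subsetneq F^1\subsetneq\cdots\subsetneq F^n=F$ of faces contained in $F$. Its \emph{jumps} are the numbers $\dim F^j-\dim F^{j-1}$, listed in the order $j=1,\dots,n$. We call $F$ \emph{monotone} if every flag of $F$ has strictly increasing jumps.

The $i$th \emph{slice} through $u\in\Sh(D)$ is the face
\[
L_i(u):=\{u_1\}\times\cdots\times\Sh(D_i)\times\cdots\times\{u_s\}.
\]
\end{definition}

Suppose for a moment that $D$ is irreducible and that $e$ has rank $r-k$. By Lemma \ref{le:order}, the members of a flag of $F_e$ come from tripotents of ranks $r,r-1,\dots,r-k$. By \eqref{eq:dim}, its jumps are therefore the first $k$ terms of
\begin{equation}\label{eq:jumps}
J(D):=\bigl(2b+1,\ 2b+1+a,\ \dots,\ 2b+1+(r-1)a\bigr).
\end{equation}
This sequence is strictly increasing. It determines $(r,a,b)$, and hence $D$. We now return to general $D$.

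\begin{lemma}\label{le:key}
The maximal monotone faces of $\Sh(D)$ are the slices. Every flag of $L_i(u)$ has jumps $J(D_i)$.
\end{lemma}
\begin{proof}
Let $F=G_1\times\cdots\times G_s$ be a face. If all factors other than $G_i$ are points, the flags of $F$ are those of $G_i$. Their jumps form an initial segment of $J(D_i)$, which is all of $J(D_i)$ when $G_i=\Sh(D_i)$. So $F$ is monotone.

Suppose instead that two factors $G_i$ and $G_j$ are not points. Choose a flag of every factor, and let $x$ and $y$ be the first jumps of those chosen for $G_i$ and $G_j$. Advancing along these flags one factor at a time, in any order, produces a flag of $F$. So $F$ has a flag whose jumps begin with $x,y$, and another whose jumps begin with $y,x$. They cannot both be strictly increasing.

Thus a face is monotone exactly when it lies in a slice. Since $\dim\Sh(D_i)>0$ for all $i$, no slice contains another.
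\end{proof}

\begin{theorem}\label{th:main}
For bounded symmetric domains $D$ and $D'$, the following are equivalent:
\begin{enumerate}
\item[(1)] $D$ and $D'$ are biholomorphic;
\item[(2)] $\cT(D)$ and $\cT(D')$ are stably isomorphic;
\item[(3)] $\Prim\cT(D)$ and $\Prim\cT(D')$ are homeomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (1) the domains are linearly isomorphic, so $\cT(D)\cong\cT(D')$ and (2) holds. That (2) implies (3) was recalled in Section \ref{se:prel}.

Assume (3), and let $D'_1,\dots,D'_{s'}$ be the irreducible factors of $D'$. Proposition \ref{pr:faces} gives a homeomorphism $h:\Sh(D)\to\Sh(D')$ that is bijective on faces. It preserves inclusions and dimensions, hence flags and their jumps. By Lemma \ref{le:key} it matches the $s$ slices through a point $u$ with the $s'$ slices through $h(u)$. So $s=s'$, and there is a permutation $\pi_u$ with
\begin{equation}\label{eq:perm}
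h(L_i(u))=L_{\pi_u(i)}(h(u)).
\end{equation}
Comparing jumps gives $J(D_i)=J(D'_{\pi_u(i)})$. Thus $D_i\cong D'_{\pi_u(i)}$ for all $i$, and (1) follows.
\end{proof}

\begin{example}
The ball of $2\times2$ matrices and the product of the disk with the unit ball of $\bC^2$ have homeomorphic Shilov boundaries, namely $U(2)$ and $\bS^1\times\bS^3$. Every flag of the first has jumps $(1,3)$. For the second, both $(1,3)$ and $(3,1)$ occur.
\end{example}

\section{Isomorphisms of tensor products}\label{se:prod}

We keep the notation of the preceding proof.

\begin{theorem}\label{th:prod}
Let $h:\Sh(D)\to\Sh(D')$ be the restriction of a homeomorphism $\Prim\cT(D)\to\Prim\cT(D')$. There are a permutation $\pi$ with $D_i\cong D'_{\pi(i)}$ and homeomorphisms $h_i:\Sh(D_i)\to\Sh(D'_{\pi(i)})$ such that
\[
h(u)_{\pi(i)}=h_i(u_i)\qquad\text{for all $u$ and $i$}.
\]
If $h$ is induced by an isomorphism $\alpha:\cT(D)\to\cT(D')$, then each $h_i$ is induced by an isomorphism $\cT(D_i)\to\cT(D'_{\pi(i)})$.
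\end{theorem}
\begin{proof}
In \eqref{eq:perm}, the equality $\pi_u(i)=j$ says that replacing $u_i$ by any point of $\Sh(D_i)$ changes at most the $j$th coordinate of $h(u)$. This is a closed condition on $u$. As $\Sh(D)$ is connected and there are finitely many $j$, the permutation $\pi_u=\pi$ is constant. Changing $u_k$ for $k\ne i$ therefore leaves $h(u)_{\pi(i)}$ unchanged, so that coordinate is a function $h_i(u_i)$. The map $h_i$ is a homeomorphism by \eqref{eq:perm}.

Now suppose that $h$ comes from $\alpha$, and fix $u$ and $i$. We have $L_i(u)=F_e$, where $e$ is $u$ with its $i$th coordinate replaced by $0$, and $D_e=D_i$. Likewise $h(F_e)=F_{e'}$ with $D'_{e'}=D'_{\pi(i)}$. The primitive ideal $\alpha(P_e)$ cuts out the face $F_{e'}$, so it equals $P_{e'}$ by Lemma \ref{le:order}. Hence $\alpha$ descends to an isomorphism
\[
\cT(D_i)\cong\cT(D)/P_e\longrightarrow\cT(D')/P_{e'}\cong\cT(D'_{\pi(i)}).
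\]
By \eqref{eq:comp}, the characters of these quotients are the points of $F_e$ and $F_{e'}$, and the induced map between them is $h_i$.
\end{proof}

Let $\Lift(D)$ be the group of homeomorphisms of $\Sh(D)$ induced by automorphisms of $\cT(D)$.

\begin{corollary}\label{cor:lift}
If $D=E_1^{m_1}\times\cdots\times E_t^{m_t}$ with the $E_j$ irreducible and pairwise non-isomorphic, then
\[
\Lift(D)=\prod_{j=1}^t\bigl(\Lift(E_j)^{m_j}\rtimes\Sym(m_j)\bigr).
\]
\end{corollary}
\begin{proof}
Theorem \ref{th:prod} gives the inclusion $\subseteq$. For the other, the Hardy space of a product is the tensor product of the Hardy spaces of the factors, and $\cT(D)$ is the spatial tensor product of their Toeplitz algebras. We may apply automorphisms to the tensor factors separately, and permute equal factors.
\end{proof}

\section{Actions on the spectrum}\label{se:triv}

By Proposition \ref{pr:faces} and Lemma \ref{le:order}, the $\sigma_e$ have distinct kernels. The spectrum $\widehat{\cT(D)}$ therefore coincides with $\Prim\cT(D)$.

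\begin{theorem}\label{th:triv}
A homeomorphism of $\widehat{\cT(D)}$ that fixes $\Sh(D)$ pointwise is the identity. In particular, this applies to the homeomorphisms induced by automorphisms of $\cT(D)$ or $\cT(D)\otimes\cK$.
\end{theorem}
\begin{proof}
If the homeomorphism sends $P_e$ to $P_f$, it sends $F_e$ onto $F_f$ by Proposition \ref{pr:faces}. It also fixes $F_e$, so $e=f$ by Lemma \ref{le:order}.
\end{proof}

\appendix
\section{Numerical invariants of irreducible domains}\label{se:num}

Let $D$ be irreducible of rank $r$. A tripotent of rank $r-k$ can be written as $e=e_{k+1}+\cdots+e_r$ for a frame $e_1,\dots,e_r$ of orthogonal primitive tripotents. In the joint Peirce decomposition $V=\bigoplus_{0\le i\le j\le r}V_{ij}$, the complex dimensions are
\[
\dim V_{00}=0,\qquad \dim V_{jj}=1,\qquad \dim V_{0j}=b,\qquad \dim V_{ij}=a\qquad(i,j\ge1,\ i<j),
\]
independently of the frame \cite[\S\S 3--5]{loos}. This defines $b$, and defines $a$ when $r\ge2$.

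We have $V_0(e)=\bigoplus_{0\le i\le j\le k}V_{ij}$, in which $v=e_1+\cdots+e_k$ is a maximal tripotent. The Peirce $2$- and $1$-spaces of $v$ in $V_0(e)$ have complex dimensions $k+a\binom k2$ and $kb$. The tangent space to $\Sh(D_e)$ at $v$ is the direct sum of a real form of the $2$-space and the whole $1$-space \cite[\S 5]{loos}. Its real dimension is $k+a\binom k2+2kb$, which is \eqref{eq:dim}.

Cartan's classification \cite[\S 4]{loos} is displayed below, with ranges chosen so that each irreducible domain occurs once. No triple $(r,a,b)$ is repeated.

\begin{center}
\begin{tabular}{|l|c|c|c|l|}
\hline
type & $r$ & $a$ & $b$ & $J(D)$\\ \hline
$I_{p,q}$, $p\ge q\ge1$ & $q$ & $2$ & $p-q$ & $2(p-q)+1,\ 2(p-q)+3,\ \dots,\ 2p-1$\\ \hline
$II_{2q}$, $q\ge3$ & $q$ & $4$ & $0$ & $1,\ 5,\ \dots,\ 4q-3$\\ \hline
$II_{2q+1}$, $q\ge2$ & $q$ & $4$ & $2$ & $5,\ 9,\ \dots,\ 4q+1$\\ \hline
$III_q$, $q\ge2$ & $q$ & $1$ & $0$ & $1,\ 2,\ \dots,\ q$\\ \hline
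$IV_n$, $n\ge5$ & $2$ & $n-2$ & $0$ & $1,\ n-1$\\ \hline
$V$ & $2$ & $6$ & $4$ & $9,\ 15$\\ \hline
$VI$ & $3$ & $8$ & $0$ & $1,\ 9,\ 17$\\ \hline
\end{tabular}
\end{center}

\end{document}
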